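\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Log canonical thresholds of plane curves of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all log canonical thresholds of reduced plane curves of degree $d\ge 6$ that are smaller than $\frac{73}{24d+1}$. This range extends past the value $\frac{3}{d}$. For thresholds $\lambda\ge\frac{27}{8(d-2)}$, we give a necessary bound and a sufficient bound on $d$ that differ by a factor $1+O(\lambda)$. As an application, we show that the thresholds between $\frac{27}{8(d-2)}$ and $d^{-6/7-\epsilon}$ are the fractions with denominator at most $(1+o(1))d^2$, and that the total number of thresholds in degree $d$ is $d^{10/3+o(1)}$.
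\end{abstract}

\maketitle

We work over the field of complex numbers.

\section{Introduction}

Denote by $\Lambda_d$ the set of all numbers $\lct_P(\PP^2,C)$, where $C$ is a reduced plane curve of degree $d\ge 3$ and $P\in C$. Its small elements correspond to the worst singularities in degree $d$.

\begin{question}\label{question}
Which numbers belong to $\Lambda_d$?
\end{question}

The beginning of this set was found by Cheltsov, who also described the corresponding singularities.

\begin{theorem}[{\cite[Theorem~1.10]{Che}}]\label{theorem:Cheltsov}
For $d\ge 4$, the five smallest elements of $\Lambda_d$ are
$$
\frac{2}{d},\quad \frac{2d-3}{(d-1)^2},\quad \frac{2d-1}{d(d-1)},\quad \frac{2d-5}{d^2-3d+1},\quad \frac{2d-3}{d(d-2)}.
$$
\end{theorem}

Viswanathan found the sixth element \cite{Vis}. Paemurru and Viswanathan found all elements below $\frac{2}{d-1}$, of which there are about $d$, and computed $\Lambda_d$ for $d\le 5$ \cite{PV}. We study Question~\ref{question} on the whole interval $(0,1]$. Our main concern is the range $\lambda>\frac3d$, where $K_{\PP^2}+\lambda C$ is ample. The results are stated in terms of the following notion.

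\begin{definition}\label{definition:type}
A \emph{type} is a quadruple of integers $(a,b,i,j)$ such that
$$
1\le a\le b,\qquad \gcd(a,b)=1,\qquad 0\le i<j+a,\qquad 0\le j<i+b.
$$
Its \emph{weight} and its \emph{threshold} are
$$
w=ab+ai+bj,\qquad \lambda=\frac{a+b}{w}.
$$
Suppose that $\lambda<1$. A curve $C$ \emph{has this type} at $P$ if $\lct_P(\PP^2,C)=\lambda$ and its equation has weighted order $w$ in some analytic coordinates $x,y$ at $P$ of weights $a,b$. The type \emph{occurs in degree $d$} if some reduced plane curve of degree $d$ has it at some point.
\end{definition}

The model is the singularity $x^iy^j(x^b+y^a)=0$. If $m$ is a positive integer, then $\frac1m\in\Lambda_d$ if and only if $2m\le d$, since $\min\Lambda_d=\frac2d$ and $2m$ concurrent lines have threshold $\frac1m$. Every singularity with any other threshold has a type (Lemma~\ref{lemma:type}). So it is enough to decide which types occur.

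Define $g_n$ for $n\in\ZZ$ by $g_0=g_1=1$ and $g_{n-1}+g_{n+1}=3g_n$. Then $g_{1-n}=g_n$, and $g_1,g_2,g_3,\ldots$ are the Fibonacci numbers $1,2,5,13,34,\ldots$. Put
$$
s_n=\frac{g_{n+1}}{g_{n-1}},\qquad
\Delta_n=\Big\{(k,l)\in\mathbb{R}_{\ge0}^2\ \Big|\ g_n^2k+g_{n+1}^2l\le g_ng_{n+1}\Big\}.
$$

\begin{definition}\label{definition:S}
Fix a type and a degree $d$. Let $\Gamma$ be a variable of degree $3$ and weight $a+b$. For $m\in\ZZ$, let $N_m$ be a variable of degree $g_m$ and weight $\min\{ag_{m+1},bg_{m-1}\}$. Denote by $\mathcal{S}$ the finite set of all monomials of the form $\Gamma^kN_m^pN_{m+1}^q$ that have degree $d$ and weight at least $w$. For an integer $u$, put
$$
\sigma(u)=\Big\lceil\frac{u}{a}\Big\rceil+\Big\lceil\frac{u}{b}\Big\rceil.
$$
\end{definition}

Our first result is a complete numerical classification.

\begin{theorem}\label{theorem:exact}
Suppose that $d\ge 6$. A type with $\lambda<\frac{73}{24d+1}$ occurs in degree $d$ if and only if one of the following holds:
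\begin{itemize}
\item[(\textbf{A})] $\lambda\ge\frac3d$, and either $\sigma(w)\le 3d$, or $ij\ne0$ and $\sigma(w-a-b)\le 3d-9$;
\item[(\textbf{B})] $\lambda<\frac3d$, the set $\mathcal{S}$ is not empty, its greatest common divisor is squarefree, and there is $n\ge0$ such that either $\frac ba=s_n$, or $s_n<\frac ba<s_{n+1}$ and $d\Delta_n$ contains both points $(i+b,j)$ and $(i,j+a)$.
\end{itemize}
\end{theorem}

\begin{example}
If $b<2a$ and $\lambda<\frac3d$, then (\textbf{B}) says that $i+j+b\le d$ and $w\le a(d-1)+b$ (see Remark~\ref{remark:lines}). The types with $b=a+1$, $i+j+b=d$ and $j\in\{0,1\}$ give the numbers $\frac{2a+1}{ad+j}$ of \cite{PV}. Those with $i\in\{0,1\}$ give the last four numbers in Theorem~\ref{theorem:Cheltsov}.
\end{example}

\begin{example}
Let $d=21$. The numbers $\frac{63}{440}$ and $\frac{64}{447}$ lie between $\frac{3}{d}$ and $\frac{73}{24d+1}$. The first belongs to $\Lambda_{21}$, because the type $(8,55,0,0)$ satisfies (\textbf{A}). The second does not, because (\textbf{A}) implies $a+b\le 3d$.
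\end{example}

Larger thresholds are governed by the number $\delta=\frac{w}{\sqrt{ab}}$.

\begin{theorem}\label{theorem:large}
Suppose that $d\ge3$, and fix a type with $\lambda<1$.
\begin{enumerate}
\item If it occurs in degree $d$, then $(1-\lambda)\delta^2\le d(d-2)$.
\item Suppose that $\lambda\ge\frac{27}{8(d-2)}$. If $(1+\lambda)\delta<d+2$ or $b\le 9a$, then it occurs in degree $d$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corollary:large}
A type with $\frac{27}{8(d-2)}\le\lambda\le\frac12$ occurs in degree $d$ if $\delta\le(1-\lambda)d$, and it does not occur if $\delta\ge(1+\lambda)d$.
\end{corollary}

Thus, for $\lambda\le\frac{c}{d}$ in this range, only the types with $|\delta-d|<c$ remain undecided. For comparison, Greuel, Lossen and Shustin realize every topological type with Milnor number $\mu$ in degree at most $14\sqrt{\mu}$ \cite{GLS}, which is optimal up to a constant factor. In Corollary~\ref{corollary:large}, the factor tends to $1$ as $\lambda\to0$.

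We give two applications that do not mention types.

\begin{theorem}\label{theorem:Farey}
Fix $\epsilon>0$, and let $d$ be sufficiently large. Let $\lambda=\frac pq$ be a fraction in lowest terms such that $\frac3d\le\lambda\le d^{-6/7-\epsilon}$.
\begin{enumerate}
\item If $p\le(3-\epsilon)d$, then $\lambda\in\Lambda_d$. If $p>3d$ and $\lambda<\frac{73}{24d+1}$, then $\lambda\notin\Lambda_d$.
\item If $q\le(1-\epsilon)d^2$ and $\lambda\ge\frac{27}{8(d-2)}$, then $\lambda\in\Lambda_d$. If $q\ge(1+\epsilon)d^2$, then $\lambda\notin\Lambda_d$.
\end{enumerate}
\end{theorem}

In particular, the number of thresholds in case (\textbf{A}) of Theorem~\ref{theorem:exact} has order $d^3$.

\begin{theorem}\label{theorem:count}
There are positive constants $c_1$ and $c_2$ such that
$$
c_1\frac{d^{10/3}}{(\log d)^3}\le|\Lambda_d|\le c_2d^{10/3}.
$$
\end{theorem}

These results do not settle Question~\ref{question} completely. We have no exact list above $\frac{73}{24d+1}$. Between this number and $\frac{27}{8(d-2)}$, Theorem~\ref{theorem:Farey} determines the cutoff for denominators only up to a factor $\frac98+o(1)$. The latter loss comes from the types with $\frac{64}{9}<\frac ba<9$. As far as we know, the Nagata type problem of \cite{DHKRS} is still open in this range.

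Several ingredients of the proofs are known. The variables $N_m$ stand for the Fibonacci unicuspidal curves studied by Orevkov \cite{Ore}. They were applied to monomial valuations in \cite{DHKRS}, and their position with respect to a nodal cubic is exploited in \cite{MS}. The triangles $\Delta_n$ appear, in other coordinates, as Newton--Okounkov bodies in \cite{CFKLRS}, and their lattice points were counted in \cite{CGK}. The monomials in $\mathcal S$ are modelled on the theta functions of \cite{GHK}.

Proposition~\ref{proposition:interpolation} is an effective form of the valuative Nagata conjecture for $\frac ba\ge9$. Tevelev \cite[Theorem~C]{Tev} proved that conjecture for rational $\frac ba>9$, following OpenAI's proof of Nagata's conjecture \cite{OA1}. Our proof of the proposition takes initial monomials at a node and compresses sets of exponents. This method belongs to the same circle of work (see \cite{OA2,MMS}). We include proofs of all the facts that we need from the papers cited in this paragraph and the previous one.

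\section{Preliminaries}

Let $x,y$ be analytic coordinates at a point $P\in\PP^2$, and put $\OO=\mathbb{C}\{x,y\}$. Give $x$ and $y$ positive real weights $a$ and $b$. For $f\in\OO$, denote by $v(f)$ its weighted order, and by $\ini(f)$ the sum of its terms of weight $v(f)$. Let $R_d$ be the space of forms of degree $d$ on $\PP^2$, with $R_d=0$ for $d<0$. We regard forms as germs by dividing them by powers of a linear form $z$ with $z(P)\ne0$. A curve and its equation are denoted by the same letter. For a real number $w$, put
$$
I_{>w}=\big\{f\in\OO\ \big|\ v(f)>w\big\},\qquad V=V(d,w)=\big\{f\in R_d\ \big|\ v(f)\ge w\big\},
$$
$$
t=\frac ba,\qquad K=\frac{(a+b)^2}{ab},\qquad \tau=\frac{w}{a+b},\qquad \tau(f)=\frac{v(f)}{a+b}.
$$
Note that $K\tau=\frac wa+\frac wb$, so that
\begin{equation}\label{equation:sigma}
K\tau\le 3d-1\ \Longrightarrow\ \sigma(w)\le 3d\ \Longrightarrow\ K\tau\le 3d.
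\end{equation}

For a type, we have $\tau=\frac1\lambda$. The points $(i+b,j)$ and $(i,j+a)$ are consecutive lattice points of weight $w$, and $(\tau,\tau)$ lies strictly between them. Hence $\tau\notin\ZZ$, $i<\tau$ and $j<\tau$.

\begin{lemma}\label{lemma:Bezout}
Suppose that $a$ and $b$ are integers. Then
$$
(f\cdot g)_P\ge\frac{v(f)v(g)}{ab}=K\tau(f)\tau(g).
$$
If $f$ is reduced and $v(f)\ge\max\{a,b\}$, then its Milnor number is at least $\big(\frac{v(f)}{a}-1\big)\big(\frac{v(f)}{b}-1\big)$.
\end{lemma}

\begin{proof}
The substitution $x=X^a$, $y=Y^b$ turns $v$ into the multiplicity, and it multiplies intersection numbers by $ab$. This gives the first assertion. Applying it to the partial derivatives of $f$, we get the second.
\end{proof}

We use two known results on log canonical thresholds.

\begin{lemma}[{\cite[Propositions~8.13 and 8.14]{Kol}}]\label{lemma:Kollar}
For rational weights and $f(P)=0$, one has $\lct_P(f)\le\frac{1}{\tau(f)}$. Equality holds if every irreducible factor of $\ini(f)$ has multiplicity at most $\tau(f)$.
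\end{lemma}

\begin{theorem}[{\cite{Kaw}}]\label{theorem:Kawakita}
Every divisor computing the minimal log discrepancy of a log canonical pair at a point of a smooth surface is obtained by a weighted blow up.
\end{theorem}

\begin{lemma}\label{lemma:type}
Let $C$ be a reduced curve such that $1/\lct_P(\PP^2,C)$ is not an integer. Then $C$ has some type $(a,b,i,j)$ at $P$. For any such type and any coordinates in which $v(C)=w$, the convex hull of the exponents of $\ini(C)$ contains $(i+b,j)$ and $(i,j+a)$.
\end{lemma}

\begin{proof}
Put $\lambda=\lct_P(\PP^2,C)<1$. The minimal log discrepancy of $(\PP^2,\lambda C)$ at $P$ is zero. By Theorem~\ref{theorem:Kawakita}, there are coordinates and coprime weights $a\le b$ such that $\lambda w=a+b$ for $w=v(C)$.

No exponent $(k,l)$ of $\ini(C)$ lies on the diagonal, because $\tau\notin\ZZ$. If all of them satisfy $k>l$, then they satisfy $k>\tau$, and a small increase of $a$ increases $\tau(C)$. This contradicts Lemma~\ref{lemma:Kollar}. By symmetry, there are exponents on both sides of the diagonal. The two lattice points of weight $w$ adjacent to the diagonal define the type, and both assertions follow.
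\end{proof}

Given a type, call a weighted homogeneous polynomial of weight $w$ \emph{good} if it is divisible neither by $x^{i+1}$ nor by $y^{j+1}$, and all its irreducible factors other than $x$ and $y$ are simple. For instance, $x^iy^j(c_1x^b+c_2y^a)$ is good if $c_1c_2\ne0$.

If $V\ne0$, denote by $\gcd(V)$ the greatest common divisor of its elements. All components of $\gcd(V)$ pass through $P$. Indeed, a factor that does not vanish at $P$ can be replaced by any form of the same degree.

\begin{lemma}\label{lemma:existence}
Fix a type with $\lambda<1$. Suppose that $V$ contains a form with good initial part, and that $\gcd(V)$ is squarefree. Then the type occurs in degree $d$.
\end{lemma}

\begin{proof}
By Bertini's theorem, a general $f\in V$ is reduced and has good initial part. Since $\max\{1,i,j\}<\tau$, Lemma~\ref{lemma:Kollar} gives $\lct_P(f)=\lambda$.
\end{proof}

\section{Nodal cubic curves}\label{section:nodal}

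In this section we show that each of the conditions (\textbf{A}) and (\textbf{B}) is sufficient. Let $\Gamma$ be an irreducible cubic with a node at $P$. Choose coordinates in which $\Gamma=xy$. We call them \emph{nodal coordinates}. Let $\pi\colon\PP^1\to\Gamma$ be the normalization, and let $P_1$ and $P_2$ be the points over $P$ on the branches $y=0$ and $x=0$.

\begin{lemma}\label{lemma:hook}
Let $a$ and $b$ be positive real numbers. Suppose that
\begin{equation}\label{equation:hook}
K(\tau-k)<3(d-3k)
\end{equation}
for every integer $k$ with $0\le k\le\tau$. Then $R_d\to\OO/I_{>w}$ is surjective.
\end{lemma}

\begin{proof}
The assertion is trivial for $w<0$. Suppose that $w\ge0$, and put $p=\lfloor\frac wa\rfloor+1$ and $q=\lfloor\frac wb\rfloor+1$. Then $p+q\le 3d+1$, since $K\tau<3d$. The ideal sheaf on $\Gamma$ generated by $I_{>w}$ is $\pi_*\OO_{\PP^1}(-pP_1-qP_2)$, and $H^1(\OO_{\PP^1}(3d-p-q))=0$. Every section of $\OO_\Gamma(d)$ comes from $R_d$. Hence every germ is congruent to a form of degree $d$ modulo $I_{>w}+(xy)$. The remaining multiple of $xy$ is handled by induction, applied to $d-3$ and $w-a-b$.
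\end{proof}

\begin{lemma}\label{lemma:A}
Fix a type, possibly with $\lambda\ge1$. Suppose that $\tau\le\frac d3$ and $\sigma(w)\le3d$. Then $V$ contains a form with good initial part, and $\gcd(V)$ is squarefree and prime to $\Gamma$.
\end{lemma}

\begin{proof}
The affine function $3(d-3k)-K(\tau-k)$ of $k$ is non-negative at $k=0$ and at $k=\tau$. It is not identically zero, because $K\ne9$ for rational $t$. So \eqref{equation:hook} holds for $0<k<\tau$. Since $\tau\notin\ZZ$, Lemma~\ref{lemma:hook} applies to $d-3k$ and $w-k(a+b)$ for every $k\ge1$.

There is a non-zero section of $\OO_{\PP^1}(3d)$ that vanishes to orders at least $\lceil\frac wa\rceil$ and $\lceil\frac wb\rceil$ at $P_1$ and $P_2$. It descends to $\Gamma$ and lifts to a form $f\in R_d$. Subtracting a suitable multiple of $\Gamma$, we may assume that
$$
f\equiv f(x,0)+f(0,y)\pmod{I_{>w}}.
$$
Thus $f\in V$, and $\Gamma$ does not divide $f$.

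If $K\tau=3d$, then the two orders are exactly $\frac wa$ and $\frac wb$. So $\ini(f)=c_1x^{w/a}+c_2y^{w/b}$ with $c_1c_2\ne0$. This polynomial is good and squarefree. Hence $f$ is reduced at $P$, and we are done.

If $K\tau<3d$, then Lemma~\ref{lemma:hook} applies for $k=0$ as well. Therefore $V$ contains forms $\Gamma^jf_1$ and $\Gamma^if_2$ with $\ini(f_1)=x^{i+b-j}$ and $\ini(f_2)=y^{j+a-i}$. Their sum has good initial part. The forms $f_1$ and $f_2$ have no common component through $P$, because their initial parts are coprime. Hence $\gcd(V)=1$.
\end{proof}

\begin{corollary}\label{corollary:A}
Every type with $\lambda<1$ that satisfies (\textbf{A}) occurs in degree $d$.
\end{corollary}

\begin{proof}
If $\sigma(w)\le3d$, use Lemmas~\ref{lemma:A} and \ref{lemma:existence}. Otherwise, apply Lemma~\ref{lemma:A} to the type $(a,b,i-1,j-1)$ in degree $d-3$. Since $\Gamma\cdot V(d-3,w-a-b)\subset V$, Lemma~\ref{lemma:existence} applies again.
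\end{proof}

We turn to (\textbf{B}). The recurrence for $g_n$ gives
$$
g_{n-1}g_{n+1}=g_n^2+1,\qquad g_n^2+g_{n+1}^2+1=3g_ng_{n+1}.
$$
The numbers $g_{n-1}$, $g_n$, $g_{n+1}$ are pairwise coprime. The sequence $s_n$ is increasing, with $s_0=\frac12$, $s_1=2$, $s_2=5$, $s_3=\frac{13}{2}$ and limit $\frac{7+3\sqrt5}{2}$. Hence a number $t\ge1$ lies in some interval $[s_n,s_{n+1})$ if and only if $K<9$. Put
$$
\ell_n(k,l)=g_{n-1}k+g_{n+1}l,\qquad h_n(k,l)=g_n^2k+g_{n+1}^2l.
$$
Then
\begin{equation}\label{equation:h}
h_n=g_{n+1}\ell_n-k=g_n\ell_{n+1}-l.
\end{equation}
We also write $\ell_n(f)$ for the order of $f$ with respect to the weights $g_{n-1}$, $g_{n+1}$.

\begin{lemma}\label{lemma:count}
For $n,d\ge0$, the triangle $d\Delta_n$ contains $\binom{d+2}{2}$ lattice points. For $n\ge1$, exactly $\binom{g_n+2}{2}-1$ points of $\ZZ_{\ge0}^2$ satisfy $\ell_n\le g_n^2$.
\end{lemma}

\begin{proof}
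Let $c_n(d)$ be the number of lattice points in $d\Delta_n$, and put $c_n(d)=0$ for $d<0$. Suppose that $n\ge1$. The difference $c_n(d)-c_n(d-g_n)$ counts the lattice points of $d\Delta_n$ with $k<g_{n+1}$. By \eqref{equation:h}, the function $\ell_n$ maps them bijectively onto the elements of the semigroup $\langle g_{n-1},g_{n+1}\rangle$ that do not exceed $dg_n$. The same holds for the lattice points of $d\Delta_{n-1}$ with $l<g_{n-1}$, which are counted by $c_{n-1}(d)-c_{n-1}(d-g_n)$. Hence $c_n=c_{n-1}=\cdots=c_0$. The points with $\ell_n\le g_n^2$ all have $k<g_{n+1}$, so their number is $c_n(g_n)-c_n(0)$.
\end{proof}

\begin{lemma}\label{lemma:Orevkov}
For every $n\in\ZZ$, there is an irreducible curve $N_n\ne\Gamma$ of degree $g_n$ whose initial part with respect to $\ell_n$ is $c_1x^{g_{n+1}}+c_2y^{g_{n-1}}$, where $c_1c_2\ne0$.
\end{lemma}

\begin{proof}
Swapping $x$ and $y$ replaces $n$ by $1-n$, so we may assume that $n\ge1$. By Lemma~\ref{lemma:count}, some non-zero form of degree $g_n$ has $\ell_n>g_n^2$. It has an irreducible factor $F$, of degree $e\le g_n$, with $\ell_n(F)\ge eg_n+1$. We have $F\ne\Gamma$, since $\ell_n(\Gamma)=3g_n$. Then
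$$
3e\ge\mathrm{ord}\,F(x,0)+\mathrm{ord}\,F(0,y)\ge\frac{\ell_n(F)}{g_{n-1}}+\frac{\ell_n(F)}{g_{n+1}}\ge\frac{3g_n(eg_n+1)}{g_n^2+1}.
$$
This forces $e=g_n$ and equality everywhere. Put $N_n=F$.
\end{proof}

The curves $\Gamma$ and $N_m$ are pairwise distinct, and they have the degrees and weights prescribed in Definition~\ref{definition:S}. So we may regard $\mathcal S$ as a subset of $V$.

Let $m_+(f)$ be the exponent $(k,l)$ of $\ini(f)$ with the smallest $l$, and let $m_-(f)$ be the one with the smallest $k$. Each is the least exponent of $f$ for a monomial order. Thus $m_\pm$ are additive, and each takes exactly $\dim W$ values on the non-zero elements of a finite-dimensional space $W$.

\begin{lemma}\label{lemma:exponents}
Suppose that $s_n\le t<s_{n+1}$, where $n\ge0$. Then $m_+(R_d\setminus0)=d\Delta_n\cap\ZZ^2$. If $t\ne s_n$, the same holds for $m_-$.
\end{lemma}

\begin{proof}
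By Lemma~\ref{lemma:count} and additivity, it is enough to show that $m=m_\pm(f)$ lies in $d\Delta_n$ for every $d$ and every irreducible $f\in R_d$. There is $t'\in(s_n,s_{n+1})$ close to $t$ such that $m$ is the only exponent of $f$ that minimizes $k+t'l$.

Suppose that $t'\le g_{n+1}^2/g_n^2$. If $f=N_n$, then $m=(g_{n+1},0)\in g_n\Delta_n$. Otherwise, Lemma~\ref{lemma:Bezout} applied to $f$ and $N_n$ gives $\ell_n(f)\le dg_n$. Let $m_0$ be an exponent of $f$ that minimizes $\ell_n$. We have $k+t'l=\alpha\ell_n+\beta h_n$ with $\alpha\ge0$ and $\beta>0$. Therefore
$$
h_n(m)\le h_n(m_0)\le g_{n+1}\ell_n(m_0)\le dg_ng_{n+1}.
$$
If $t'>g_{n+1}^2/g_n^2$, we argue in the same way with $N_{n+1}$, $\ell_{n+1}$ and the second equality in \eqref{equation:h}.
\end{proof}

\begin{lemma}\label{lemma:span}
Fix a type with $s_n\le t<s_{n+1}$ and $\tau>\frac d3$. Then $\mathcal S$ spans $V$.
\end{lemma}

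\begin{proof}
Attach to a form $f$ the vector $(m_+(f),\deg f)\in\ZZ^3$. The forms $z$ and $\Gamma$ give $o=(0,0,1)$ and $\gamma=(1,1,3)$. The forms $N_{n-1}$, $N_n$, $N_{n+1}$, $N_{n+2}$ give
$$
u_1=(g_n,0,g_{n-1}),\quad u_2=(g_{n+1},0,g_n),\quad u_3=(0,g_n,g_{n+1}),\quad u_4=(0,g_{n+1},g_{n+2}).
$$
The cone over $\Delta_n\times\{1\}$ is generated by $o$, $u_2$, $u_3$. The vectors $u_1$ and $u_4$ lie on its faces $\langle o,u_2\rangle$ and $\langle o,u_3\rangle$, and $\gamma$ lies in its interior. So it is the union of the cones
$$
\langle\gamma,o,u_1\rangle,\quad\langle\gamma,u_1,u_2\rangle,\quad\langle\gamma,u_2,u_3\rangle,\quad\langle\gamma,u_3,u_4\rangle,\quad\langle\gamma,u_4,o\rangle.
$$
The three middle cones are unimodular by the two identities for $g_n$.

Consider the linear function $E(k,l,e)=3(ak+bl)-(a+b)e$. We have
$$
E(\gamma)=0,\quad E(o)<0,\quad E(u_1)=ag_{n+1}-bg_{n-1}\le0,\quad E(u_4)=bg_n-ag_{n+2}<0.
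$$
On the other hand, $E$ is positive on the vector of every non-zero $f\in V$. By Lemma~\ref{lemma:exponents}, this vector lies in one of the middle cones, so it is the vector of an element of $\mathcal S$. Thus $m_+$ takes the same values on $V\setminus0$ and on $\mathcal S$.
\end{proof}

\begin{remark}\label{remark:lines}
If $n=0$, then $N_0$ and $N_1$ are lines with initial parts proportional to $x$ and $y$. So $V$ is spanned by the monomials $N_0^kN_1^lz^{d-k-l}$ with $ak+bl\ge w$. Hence $V$ is non-zero with squarefree $\gcd(V)$ if and only if $w\le a(d-1)+b$.
\end{remark}

\begin{corollary}\label{corollary:B}
Every type that satisfies (\textbf{B}) occurs in degree $d$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:span}, we have $V\ne0$, and $\gcd(V)$ is squarefree. By Lemma~\ref{lemma:existence}, it remains to find a form in $V$ with good initial part.

Suppose that $t\ne s_n$. The parts of weight $w$ of the forms in $V$ make up a vector space. By Lemma~\ref{lemma:exponents} and convexity, all their exponents lie in $d\Delta_n$. By the same lemma, the dimension of this space is the number of lattice points of weight $w$ in $d\Delta_n$. So it is spanned by the corresponding monomials, and it contains $x^iy^j(x^b+y^a)$.

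Suppose that $t=s_n$. Then $(a,b)=(g_{n-1},g_{n+1})$, and $\tau>\frac d3$ means that $w>dg_n$. By Lemma~\ref{lemma:Bezout}, a form of degree $e$ prime to $N_n$ has weight at most $eg_n$, while $v(N_n)=g_n^2+1$. Since $N_n^2$ does not divide $\gcd(V)$, we get $w=dg_n+1$. Thus $ai+bj=(d-g_n)g_n$. If $i\ge j$, this reads
$$
(i-j)g_{n-1}=(d-g_n-3j)g_n.
$$
Hence $i-j=qg_n$ for an integer $q$, and $\Gamma^jN_{n-1}^qN_n$ is a form of degree $d$ with good initial part. If $i<j$, then $j-i=qg_n$ in the same way, and we take $\Gamma^iN_nN_{n+1}^q$.
\end{proof}

\section{Reduced plane curves}

In this section we complete the proof of Theorem~\ref{theorem:exact}. Let $C$ be a reduced curve of degree $d\ge6$ that has type $(a,b,i,j)$ at $P$, and fix coordinates with $v(C)=w$. Put $\rho=\frac{24}{73}$. We assume that
\begin{equation}\label{equation:range}
\tau>\rho d+\frac1{73}=1+\rho(d-3),
\end{equation}
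and we must deduce (\textbf{A}) or (\textbf{B}). The first step is to bound $t$.

\begin{lemma}\label{lemma:component}
Suppose that $t\ge7$. Let $F$ be an irreducible curve of degree $e\ge3$. Then $\tau(F)\le\rho e+\frac1{73}$.
\end{lemma}

\begin{proof}
Put $\tau_0=\rho e+\frac1{73}$, and suppose that $\tau(F)>\tau_0$. By the genus formula, the Milnor number $\mu$ of $F$ at $P$ is at most $(e-1)(e-2)$. If $e=3$, then $v(F)>a+b$, so $F\in(y^2,x^2y,x^4)$. Lemma~\ref{lemma:Bezout} with weights $1$ and $2$ gives $\mu\ge3$, which is impossible. Thus $e\ge4$.

Put $A=\frac{v(F)}a$ and $B=\frac{v(F)}b$, so that $\tau(F)=\frac{AB}{A+B}$. By Lemma~\ref{lemma:Bezout}, we have
$$
(A+B)\big(\tau(F)-1\big)=(A-1)(B-1)-1\le e^2-3e+1.
$$
Since $\tau_0-1=\rho(e-3)$, this gives
\begin{equation}\label{equation:upper}
A+B<\frac{73}{24}\Big(e+\frac1{e-3}\Big).
\end{equation}

The ideal $(x^8,xy,y^2)=(x,y)\cdot(x^7,y)$ has colength $9$, so it contains a non-zero cubic form. On each branch of $F$, the order of this form is at least the sum of the orders of general elements of $(x,y)$ and $(x^7,y)$. These elements have weights $a$ and $7a$. So Lemma~\ref{lemma:Bezout} gives $3e\ge\lceil B\rceil+7B$. Hence $B\le\beta$, where $\beta=\frac{10}7,\frac{13}7,\frac{15}7$ for $e=4,5,6$, and $\beta=\frac{3e}8$ for $e\ge7$.

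We have $\tau_0<B\le\beta\le2\tau_0$, and the function $u^2/(u-\tau_0)$ decreases on $(\tau_0,2\tau_0]$. Therefore
$$
A+B=\frac{B^2}{B-\tau(F)}>\frac{\beta^2}{\beta-\tau_0}.
$$
For $e=4,5,6$, the last number exceeds $20$, $17$, $29$, while the right hand side of \eqref{equation:upper} is less than $16$, $17$, $20$. For $e\ge7$, we have
$$
\frac{\beta^2}{\beta-\tau_0}=\frac{73}{24}\cdot\frac{27e^2}{27e-8}>\frac{73}{24}\Big(e+\frac8{27}\Big),
$$
which also contradicts \eqref{equation:upper}.
\end{proof}

\begin{lemma}\label{lemma:slope}
One has $t<\frac{64}9$.
\end{lemma}

\begin{proof}
Suppose that $t\ge\frac{64}9$. Then $K\ge\rho^{-2}$. By \eqref{equation:range}, the curve $C$ has a component $F$, of degree $e$, with $\tau(F)>\rho e$. Lemma~\ref{lemma:Bezout} applied to $F$ and $C-F$ gives
$$
\tau\le\tau(F)+\frac{\rho^2e(d-e)}{\tau(F)}\le\tau(F)+\rho(d-e).
$$
So $e\le2$ by Lemma~\ref{lemma:component} and \eqref{equation:range}. Then $F$ is smooth, and $\tau(F)<1<\rho(d-e)$. We get
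$$
\rho d-\tau\ge\frac{\big(\tau(F)-\rho e\big)\big(\rho(d-e)-\tau(F)\big)}{\tau(F)}>0,
$$
contrary to \eqref{equation:range}.
\end{proof}

If a smooth curve $F$ meets $\{y=0\}$ at $P$ with multiplicity $k$, then $v(F)=a\min\{k,t\}$. Call $v$ \emph{special} if there is a smooth curve $F$ of degree $e\in\{1,2\}$ with $v(F)>s_ea$. Note that $s_e=e^2+1=3e-1$ for these $e$.

\begin{lemma}\label{lemma:special}
If $v$ is special, then (\textbf{A}) or (\textbf{B}) holds.
\end{lemma}

\begin{proof}
Put $c=\frac{v(F)}a$. Then $t>s_e$, and either $c=t$ or $3e\le c<t$. If $F\subset C$, then Lemma~\ref{lemma:Bezout} gives
$$
\frac wa\le c+\frac{e(d-e)t}{c}.
$$
If $F\not\subset C$, it gives $\frac wa\le\frac{edt}c$. This is stronger, because $t<9$ implies $e^2t\le c^2$. The displayed bound is convex in $c$. Hence either
\begin{equation}\label{equation:special-1}
\frac wa\le t+e(d-e),
\end{equation}
or
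\begin{equation}\label{equation:special-2}
t>3e\quad\text{and}\quad\frac wa\le3e+\frac{(d-e)t}3.
\end{equation}

After division by $1+t$, both bounds are monotone in $t$, and the first is decreasing. So $\frac{25}4\le t<\frac{64}9$ would give
$$
\tau\le\max\Big\{\frac{8d+9}{29},\ \frac{25d+22}{87},\ \frac{64d+34}{219}\Big\}\le\frac{24d+1}{73},
$$
since $d\ge6$. Thus $t<\frac{25}4$ and $K<\frac{841}{100}$. If $\tau\le\frac d3$, then $K\tau\le3d-1$, and (\textbf{A}) holds by \eqref{equation:sigma}.

Suppose that $\tau>\frac d3$. Then \eqref{equation:special-2} would give $d<e(9-t)<e(9-3e)=6$. So \eqref{equation:special-1} holds, and it gives
$$
s_e<t<s_e+\frac3{d-3}\le s_e+1<\frac{g_{e+1}^2}{g_e^2}<s_{e+1}.
$$
In particular, $a\ge2$. Put $l=j+a$. Since $\frac wa=i+tl$, it follows from \eqref{equation:special-1} that $i+s_e(l-1)<e(d-e)$. Hence
$$
\ell_e(i,l)=i+s_el\le ed=dg_e.
$$
By \eqref{equation:h}, we have $(i,j+a)\in d\Delta_e$. Then $(i+b,j)\in d\Delta_e$ as well, because $t<g_{e+1}^2/g_e^2$.

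The remaining conditions in (\textbf{B}) are numerical, so we may check them in nodal coordinates, where $\mathcal S$ spans $V$. Put $r=\lfloor i/s_e\rfloor$. The point $(i-rs_e,l+r)$ has weight at least $w$. It lies in $d\Delta_e$, because $\ell_e$ takes the same value at it as at $(i,l)$. By Lemma~\ref{lemma:exponents}, it equals $m_+(f)$ for some $f\in V$. Since $m_+(N_e)=(s_e,0)$, the form $f$ is not divisible by $N_e$.

If $e=1$, then $\frac wa<d+2\le 2d$, so $N_1^d\in V$. If $e=2$, then $\frac wa<2d+2\le\frac{5d-1}2$, so $V$ contains $N_2^{d/2}$ or $N_1N_2^{(d-1)/2}$. In all cases $\gcd(V)$ divides $N_1$, and (\textbf{B}) holds.
\end{proof}

\begin{lemma}\label{lemma:general}
If $v$ is not special, then it is the weighted order with weights $a$ and $b$ in some nodal coordinates.
\end{lemma}

\begin{proof}
We do not change $v$ if we add to $y$ a series in $x$ of order at least $t$, or if we replace $x$ by any $x'$ such that $x',y$ are coordinates.

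Put $Y=\{y=0\}$. We may assume that the tangent line to $Y$ has contact exactly $2$ with it. For $t>2$ this holds because $v$ is not special, and for $t\le2$ we add to $y$ a general multiple of $x^2$. Then the osculating conic of $Y$ is smooth. In the same way, using $x^5$, we may assume that it has contact exactly $5$ with $Y$.

Let $\Gamma$ be a non-zero cubic form in $(x^8,xy,y^2)$. It is singular at $P$, and $(\Gamma\cdot Y)_P\ge8>2+5$. So $\Gamma$ is reduced and irreducible. An ordinary cusp meets a smooth germ with multiplicity at most $3$. Hence $P$ is a node of $\Gamma$, and one of its branches has contact at least $7$ with $Y$. If $t\le7$, we can take the two branches as coordinate axes, and we are done.

Suppose that $t>7$. Then $8a\le v(\Gamma)\le a+b$. By Lemmas~\ref{lemma:Bezout} and \ref{lemma:slope}, every irreducible curve $F\ne\Gamma$ of degree $e$ satisfies
$$
\tau(F)\le\frac{3e}8\cdot\frac{t}{1+t}<\rho e.
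$$
Since $\tau(\Gamma)\le1$ and $C$ is reduced, this contradicts \eqref{equation:range}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:exact}]
Sufficiency follows from Corollaries~\ref{corollary:A} and \ref{corollary:B}. To prove necessity, we may assume by Lemmas~\ref{lemma:special} and \ref{lemma:general} that the coordinates are nodal. Write $C=k\Gamma+C'$, where $k\in\{0,1\}$ and $\Gamma\not\subset C'$. Intersecting $C'$ with the two branches of $\Gamma$, we get
\begin{equation}\label{equation:final}
K(\tau-k)\le\sigma\big(w-k(a+b)\big)\le3(d-3k).
\end{equation}
If $k=1$, then $xy$ divides $\ini(C)$, so $ij\ne0$ by Lemma~\ref{lemma:type}. Thus (\textbf{A}) holds if $\tau\le\frac d3$.

Suppose that $\tau>\frac d3$. Then \eqref{equation:final} gives $K<9$, so $s_n\le t<s_{n+1}$ for some $n\ge0$. By Lemma~\ref{lemma:span}, the span of $\mathcal S$ contains the reduced form $C$. Hence $\mathcal S$ is not empty, and its greatest common divisor is squarefree. If $t\ne s_n$, then $m_\pm(C)\in d\Delta_n$ by Lemma~\ref{lemma:exponents}. So $d\Delta_n$ contains $(i+b,j)$ and $(i,j+a)$ by Lemma~\ref{lemma:type}, and (\textbf{B}) holds.
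\end{proof}

\section{Larger thresholds}

In this section we prove Theorems~\ref{theorem:large}, \ref{theorem:Farey} and \ref{theorem:count}. For large $t$, nodal coordinates are too special, and we replace Lemma~\ref{lemma:hook} by

\begin{proposition}\label{proposition:interpolation}
Suppose that $d\ge1$, $t\ge9$, $w\ge0$ and
$$
w+a+b<(d+3)\sqrt{ab}.
$$
Then $R_d\to\OO/I_{>w}$ is surjective for some point of $\PP^2$ and some analytic coordinates at this point.
\end{proposition}

\begin{proof}
Say that a finite-dimensional space of holomorphic functions on a surface \emph{interpolates} if it maps onto $\OO/I_{>w}$ for some point and some coordinates. Surjectivity is an open condition. So if a tuple of functions converges locally uniformly and the span of its limit interpolates, then the spans of nearby tuples interpolate as well.

Say that a finite set $S\subset\ZZ^2$ interpolates if the span of the monomials $X^uY^k$ with $(u,k)\in S$ interpolates on $(\mathbb{C}^*)^2$. This property is invariant under $\mathrm{GL}_2(\ZZ)$. The \emph{vertical compression} of $S$ is obtained by replacing each column that has $n$ points by the points of heights $0,\ldots,n-1$ in the same column.

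If the vertical compression of $S$ interpolates, then so does $S$. Indeed, let $k_1,\ldots,k_n$ be the heights in a column. By Vandermonde's determinant, the span of $e^{k_1Z},\ldots,e^{k_nZ}$ has a basis $\phi_l=Z^l+O(Z^n)$, where $0\le l<n$. Substitute $Y=e^{\epsilon Z}$, and note that $\epsilon^{-l}\phi_l(\epsilon Z)\to Z^l$ as $\epsilon\to0$. The same holds for horizontal compression.

Put $\theta=3\sqrt t\ge9$. Write $\theta=n+3q$ with $n\in\ZZ$ and $0<q\le\frac13$. Take nodal coordinates, and give them the auxiliary weights $1$ and $t'=\frac3q-1\ge8$. For these weights $K>9$, so \eqref{equation:hook} only has to be checked for $k=0$. Thus, by Lemma~\ref{lemma:hook}, there are forms of degree $e\ge1$ with initial parts $x^u$ for $0\le u<(3-q)e$, and with initial parts $y^u$ for $0\le u<qe$.

Multiply these forms by powers of $\Gamma$, and put $X=x$ and $Y=xy$. We obtain forms of degree $d$ with initial parts $X^uY^{k+\max\{0,-u\}}$, where $(u,k)$ runs through
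$$
T=\Big\{(u,k)\in\ZZ^2\ \Big|\ k\ge0,\ -q(d-3k)<u<(3-q)(d-3k)\Big\}.
$$
After the substitution $(x,y)\mapsto(\epsilon x,\epsilon^{t'}y)$ and rescaling, these forms converge to their initial parts as $\epsilon\to0^+$. The vertical compression of the set of exponents of these initial parts is $T$. So it is enough to show that $T$ interpolates.

The shear $(u,k)\mapsto(u+nk,k)$ maps $T$ onto
$$
T'=\Big\{(u,k)\in\ZZ^2\ \Big|\ k\ge0,\ \theta k<u+qd<3d+(\theta-9)k\Big\}.
$$
Let $l$ be an integer with $0\le l\le\frac wb$. Suppose that $U=u+qd$ satisfies
\begin{equation}\label{equation:columns}
\theta l<U<\frac{\theta d}3-\frac{(l+1)\theta(\theta-9)}9.
\end{equation}
Let $k$ be one of the $l+1$ largest integers less than $\frac U\theta$. Then $k\ge0$ and $\theta k<U$. Moreover,
$$
3d+(\theta-9)k\ge3d+(\theta-9)\Big(\frac U\theta-l-1\Big)>U.
$$
Hence the column $u$ of $T'$ has at least $l+1$ points. The interval \eqref{equation:columns} has length
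$$
(d+3)\sqrt t-(l+1)t>\frac wa-tl+1.
$$
So there are at least $\lfloor\frac wa-tl\rfloor+1$ such columns.

Compress $T'$ vertically and then horizontally. By the above count, the resulting set contains the exponents of all monomials of weight at most $w$, for the original weights $a$ and $b$. The span of these monomials is invariant under translations. So it interpolates at $(1,1)$ in the coordinates $X-1$, $Y-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:large}]
The Milnor number of a point on a reduced curve of degree $d$ is at most $(d-1)^2$. By Lemma~\ref{lemma:Bezout}, it is at least $(\frac wa-1)(\frac wb-1)=(1-\lambda)\delta^2+1$. This proves (1).

In (2), we have $\tau\le\frac{8(d-2)}{27}$. If $t\le8$, then $K\tau\le\frac{81}8\tau\le3d-6$. So the type occurs by \eqref{equation:sigma} and Corollary~\ref{corollary:A}.

Suppose that $t>8$. We claim that $R_{d-1}\to\OO/I_{>w}$ is surjective for a suitable point and suitable coordinates. If $t>9$, this is Proposition~\ref{proposition:interpolation}, since $w+a+b=(1+\lambda)\delta\sqrt{ab}$. If $t\le9$, apply that proposition to the weights $1$, $9$ and the number
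$$
w'=\frac{9w}b\le\frac{81}8\tau\le3d-6.
$$
The claim follows, because $k+9l>w'$ implies $ak+bl>w$.

Let $\mathcal I$ be the ideal sheaf on $\PP^2$ defined by $I_{>w}$. By the claim, $H^1(\mathcal I(d-1))=0$, so $\mathcal I$ is $d$-regular in the sense of Castelnuovo and Mumford. Hence $\mathcal I(d)$ is globally generated, and $\gcd(V)=1$. Moreover, $V$ contains a form with initial part $x^iy^j(x^b+y^a)$. Now apply Lemma~\ref{lemma:existence}.
\end{proof}

Corollary~\ref{corollary:large} follows, since $(1-\lambda)(1+\lambda)^2\ge1$ for $0<\lambda\le\frac12$.

To produce a type with a given threshold, we use a standard consequence of Weil's bound for Kloosterman sums.

\begin{theorem}[{\cite[Theorem~13]{Shp}}]\label{theorem:Kloosterman}
Let $p$ and $c$ be coprime integers, and let $J$ be a set of $M<p$ consecutive positive integers. Then the number of pairs $(a,r)\in J\times J$ with $ar\equiv c\pmod p$ is
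$$
\frac{\varphi(p)}{p^2}M^2+O\big(p^{1/2+o(1)}\big).
$$
\end{theorem}

\begin{lemma}\label{lemma:fraction}
Fix $\epsilon>0$ and $0<\eta<\frac14$, and let $d$ be sufficiently large. Let $p\ge2$ and $q\le d^2$ be coprime integers with $\frac qp\ge d^{6/7+\epsilon}$. Then there is a type with $a+b=p$ and $w=q$ such that $b\le6a$ or $ab\ge(1-\eta)q$.
\end{lemma}

\begin{proof}
Suppose that integers $0<a\le\frac p2$ and $0<r<p$ satisfy
\begin{equation}\label{equation:congruence}
ar\equiv-q\pmod p,\qquad(p-a)r\le q,\qquad a(p-r)\le q.
\end{equation}
Put $b=p-a$, $i=\frac{q-br}p$ and $j=\frac{q-a(p-r)}p$. Then $\gcd(a,b)=1$, the numbers $i$ and $j$ are non-negative integers, and $j+a-i=r$. So $(a,b,i,j)$ is a type, and its weight is $q$.

Put $\tau=\frac qp$. If $p\le\tau$, the inequalities in \eqref{equation:congruence} are automatic. In this case, take any $a$ prime to $p$ with $\frac p7\le a\le\frac p2$. One of the numbers $1$, $\frac{p-1}2$, $\frac p2-1$, $\frac p2-2$ will do.

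Suppose that $p>\tau$. Define $\alpha\le\frac p2$ by $\alpha(p-\alpha)=\min\{q,\frac{p^2}4\}$. Then $\alpha\ge\frac\tau2$. Let $J$ be the set of integers in $[(1-\eta)\alpha,\frac\alpha{1+\eta}]$. Its cardinality $M$ is at least a constant multiple of $\tau$, and $p\le\frac{d^2}\tau$. So $M^2p^{-3/2}$ is at least a constant multiple of $\tau^{7/2}d^{-3}\ge d^{7\epsilon/2}$. By Theorem~\ref{theorem:Kloosterman}, the congruence in \eqref{equation:congruence} has a solution with $a,r\in J$. We have
$$
(p-a)r\le(1+\eta)(p-\alpha)\frac{\alpha}{1+\eta}\le q,
$$
and similarly $a(p-r)\le q$. If $\alpha=\frac p2$, then $b\le6a$. Otherwise, $ab\ge(1-\eta)\alpha(p-\alpha)=(1-\eta)q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Farey}]
If $p=1$, then $q\le\frac d3$ and $\lambda\in\Lambda_d$. So we may assume that $p\ge2$.

Suppose that $\lambda\in\Lambda_d$, and take a type with threshold $\lambda$ that occurs in degree $d$. Since $w\ge ab$, Theorem~\ref{theorem:large} gives
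$$
q\le w\le\delta^2\le\frac{d^2}{1-\lambda}<(1+\epsilon)d^2.
$$
We also have $\sigma(w)\ge\sigma(ab)=a+b\ge p$. If $ij\ne0$, then $\sigma(w-a-b)\ge p$ as well. So (\textbf{A}) implies $p\le3d$. Together with Theorem~\ref{theorem:exact}, this proves both negative assertions.

In both positive assertions we have $q\le d^2$. Take a type given by Lemma~\ref{lemma:fraction}, where $\eta$ is small compared with $\epsilon$. In (1), we have either $K\tau\le\frac{49}6\cdot\frac d3$ or $K\tau=\frac{pq}{ab}\le\frac p{1-\eta}$. Hence $K\tau\le3d-1$, and Corollary~\ref{corollary:A} applies. In (2), either $b\le6a$, or $\delta^2\le\frac q{1-\eta}$ and so $(1+\lambda)\delta<d$. Hence Theorem~\ref{theorem:large} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:count}]
We may disregard the at most $\frac d2$ thresholds of the form $\frac1m$. A singularity with $\lambda<1$ either has multiplicity at least $3$ or is $\mathbb{A}_k$ with $k\ge2$. So $\lambda\le\frac56$. By Theorem~\ref{theorem:large}, every type that occurs in degree $d$ has $w\le\delta^2\le6d^2$.

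If $\tau\ge d^{2/3}$, then $a+b\le6d^{4/3}$. This leaves at most $36d^{10/3}$ values of $\lambda=\frac{a+b}w$. If $L\le\tau<2L$ with $L\ge1$, then
$$
i,j<2L,\qquad a\le\frac wb\le2\tau<4L,\qquad b\le\frac{6d^2}L.
$$
This leaves $O(L^2d^2)$ types. Summing over the powers of two $L\le d^{2/3}$, we get the upper bound.

For the lower bound, we may assume that $d$ is large. Put $L=\lfloor d^{2/3}/10\rfloor$. Choose primes $a\le r$ in $[\frac L2,L]$, a prime $p$ in $(L^2,2L^2]$, and an integer $m$ in $[L,2L]$. Then $(a,p-a,m-r,m-a)$ is a type with
$$
\tau=m-\frac{ar}p,\qquad\delta^2\le16pL\le32L^3<\frac{d^2}4.
$$
By Theorem~\ref{theorem:large}, it occurs in degree $d$. Since $0<ar<p$, the number $\tau$ determines $m$, $p$, $a$ and $r$. By the prime number theorem, the number of choices is at least a constant multiple of $L^5/(\log L)^3$.
\end{proof}

\end{document}
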